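\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mth}{Main theorem}
\newtheorem{rmk}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mH}{\mathfrak{H}}
\newcommand{\mB}{\mathfrak{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oD}{\overline{\Delta}}
\DeclareMathOperator{\swap}{swap}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{Structure of the algebra of formal multiple $q$-zeta values}
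\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Formal multiple $q$-zeta values, also called formal multiple Eisenstein series, are symbols subject to the harmonic product and to the symmetry coming from conjugation of partitions.
We prove that they generate a polynomial algebra, isomorphic to the tensor product of the quasimodular forms with the graded dual of the enveloping algebra of Burmester's Lie algebra $\mathfrak{bm}_0$.
This is the conjectured $q$-analogue of Racinet's theorem.
We obtain it at every level, together with a simply transitive group action on the solutions with prescribed quasimodular part.
The proof writes the generating function of the harmonic coproduct as a resolvent and compares two antipodes.
\end{abstract}

\tableofcontents

\section{Introduction/Main theorem}\label{Intro}

Fix a finite abelian group $\Gamma$, written additively.
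Let $\mH$ be the $\Q$-span of the words in the letters $z_{k,m}^{\alpha,\beta}$ $(k\geq 1,\ m\geq 0,\ \alpha,\beta\in\Gamma)$.
The weight of a word is the sum of $k+m$ over its letters, and its depth is the number of letters.
The harmonic product on $\mH$ has the empty word $1$ as its unit and is given by
$$zu*z'v=z(u*z'v)+z'(zu*v)+(z\circ z')(u*v),\qquad
z_{k,m}^{\alpha,\beta}\circ z_{k',m'}^{\alpha',\beta'}=\delta_{\alpha,\alpha'}\,z_{k+k',m+m'}^{\alpha,\beta+\beta'}$$
for letters $z,z'$ and words $u,v$.

A bimould over a commutative $\Q$-algebra $R$ is a $\Q$-linear map $A:\mH\to R$.
We identify it with its generating functions
$$A(w_1,\ldots,w_r)=\sum_{k_i\geq1,\ m_i\geq0}A\big(z_{k_1,m_1}^{\alpha_1,\beta_1}\cdots z_{k_r,m_r}^{\alpha_r,\beta_r}\big)\prod_{i=1}^r\frac{X_i^{k_i-1}Y_i^{m_i}}{m_i!}\qquad(r\geq0),$$
where $w_i=\binom{\X_i}{\Y_i}$, $\X_i=(X_i,\alpha_i)$ and $\Y_i=(Y_i,\beta_i)$.
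Bold variables are added componentwise. Ecalle's swap is the involution
$$(\swap A)\binom{\X_1,\ldots,\X_r}{\Y_1,\ldots,\Y_r}
=A\binom{\Y_1+\cdots+\Y_r,\ \ldots,\ \Y_1+\Y_2,\ \Y_1}{\X_r,\ \X_{r-1}-\X_r,\ \ldots,\ \X_1-\X_2}.$$
It is the transpose of a weight-preserving involution $\sigma$ of $\mH$.
The algebra of formal multiple $q$-zeta values is the graded algebra
$$\cG=(\mH,*)\big/\big(\sigma(w)-w\ ;\ w\in\mH\big).$$
By a solution over $R$ we mean an algebra homomorphism $\cG\to R$, that is, a swap invariant bimould which respects $1$ and $*$.

These relations come from $q$-series. For $\Gamma=\Z/N\Z$ and $\omega=e^{2\pi i/N}$, the bimould
$$\sum_{\substack{u_1>\cdots>u_r>0\\ v_1,\ldots,v_r>0}}\ \prod_{j=1}^r(\omega^{\alpha_j}e^{X_j})^{v_j}(\omega^{\beta_j}e^{Y_j})^{u_j}q^{u_jv_j}$$
generates the multiple $q$-zeta values of level $N$.
It is swap invariant by conjugation of partitions, and it respects $*$ up to terms of lower weight.
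For $N=1$ these series are studied in \cite{Ba,BKu,Bu}.
In that case $\cG$ is the algebra $\cG^f$ of formal multiple Eisenstein series of \cite{BIM}, and solutions are constructed in \cite{BB,BKM}.

For the classical double shuffle relations, Racinet \cite{R} proved that the solutions with a given value of $\zeta(2)$ form a torsor under a pro-unipotent group with Lie algebra $\mathfrak{dm}_0$. It follows that the formal multiple zeta values form the polynomial algebra $\Q[\zeta(2)]\otimes\cU(\mathfrak{dm}_0)^\vee$.
Here $\cU(\cdot)^\vee$ is the graded dual of the universal enveloping algebra.
Burmester \cite{Bu} introduced a space $\mathfrak{bm}_0$ to play the same role for $q$-analogues (see also \cite{BKS}). The expected statement is
\begin{align}\label{conj}
\cG^f\cong\widetilde{\cM}\otimes\cU(\mathfrak{bm}_0)^\vee,
\end{align}
where $\widetilde{\cM}$ is the $\Q$-algebra of quasimodular forms for $\mathrm{SL}_2(\Z)$.
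Bachmann and Kawamura \cite{BKa} recently proved that $\mathfrak{bm}_0$ is a Lie algebra, and stated \eqref{conj} as a conjecture \cite[(1.1)]{BKa}.
We prove \eqref{conj} and its extension to every $\Gamma$.

Some more notation is needed for the statement.
A bimould over $\Q$ is called polynomial if it vanishes in all large weights. It is called alternil if it vanishes on $1$ and on $u*v$ for all non-empty words $u,v$.
Let $\mB=\bigoplus_{k\geq1}\mB_k$ be the space of swap invariant alternil polynomial bimoulds $a$ with
\begin{align}\label{even}
a\binom{-\X}{-\Y}=a\binom{\X}{\Y},
\end{align}
graded by weight. Condition \eqref{even} says that $a$ vanishes on the elements
\begin{align}\label{eis}
z_{k,m}^{\alpha,\beta}+(-1)^{k+m}z_{k,m}^{-\alpha,-\beta}.
\end{align}
Let $\cM\subset\cG$ be the subalgebra generated by their classes.

Let $a$ be an alternil polynomial bimould. We write $a^{\mathbf{T}}$ for the result of replacing every upper variable $\X_i$ by $\X_i-\mathbf{T}$.
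Following \cite{BKa}, define $\tilde a$ by $\tilde a(1)=0$ and
\begin{align}\label{tilde}
\tilde a(w_1,\ldots,w_r)=-a(w_1,\ldots,w_r)&+\delta_{\alpha_r,0}\frac{(a-a^{\X_r})(w_1,\ldots,w_{r-1})}{X_r}\nonumber\\
&+\delta_{\alpha_1,0}\frac{(\tilde a-\tilde a^{\X_1})(w_2,\ldots,w_r)}{X_1}.
\end{align}
For a bimould $B$, put
\begin{align}\label{L}
(L_aB)(w_1,\ldots,w_r)&=\sum_{0\leq i<r}B(w_1,\ldots,w_i)\,a(w_{i+1},\ldots,w_r)\nonumber\\
&\quad+\sum_{1\leq i<j\leq r}B\Big(\ldots,w_{i-1},\tbinom{\X_j}{\Y_i+\cdots+\Y_j},w_{j+1},\ldots\Big)\,a^{\X_j}(w_i,\ldots,w_{j-1})\nonumber\\
&\quad+\sum_{1\leq i<j\leq r}B\Big(\ldots,w_{i-1},\tbinom{\X_i}{\Y_i+\cdots+\Y_j},w_{j+1},\ldots\Big)\,\tilde a^{\X_i}(w_{i+1},\ldots,w_j).
\end{align}
If $a$ has weight $k$, then $L_a$ raises the weight by $k$. Its transpose $D_a:\mH\to\mH$ lowers the weight by $k$.

\begin{mth}
Let $\Gamma$ be any finite abelian group.
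\begin{itemize}
\item[(i)] The space $\mB$ is a graded Lie algebra under $\{a,a'\}=L_{a'}a-L_aa'$.
It acts on $\cG$ by the derivations $D_a$, and their common kernel is $\cM$.
\item[(ii)] There is an isomorphism of graded $\cM$-algebras
$$\cG\cong\cM\otimes\cU(\mB)^\vee$$
under which $D_a$ becomes the transpose of right multiplication by $a$.
In particular, $\cG$ is a polynomial algebra over $\cM$ with $\dim\mB_k$ generators of weight $k$.
\item[(iii)] Let $R$ be a commutative $\Q$-algebra. The operators $\exp(L_a)$ with $a\in\prod_k(\mB_k\otimes R)$ form a group.
For every homomorphism $\varphi:\cM\to R$, the set of solutions extending $\varphi$ is non-empty, and this group acts simply transitively on it.
\end{itemize}
\end{mth}

The theorem concerns the formal algebra. It does not determine $\dim\mB_k$, and it does not assert that $\cG$ accounts for all relations among the $q$-series.

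In \S\ref{Special} we deduce \eqref{conj} and compare the theorem with earlier results.
The main work is in \S\ref{Gen}, where we realize $L_a$ as a derivation of a path algebra and show that it commutes with the swap exactly when $a\in\mB$.
In \S\ref{Proof} we pass from this infinitesimal action to the main theorem, following the strategy of \cite{R}.

\section{Special cases of main theorem}\label{Special}

\subsection{The case of $\Gamma=0$}
Here we drop $\alpha,\beta$ from the notation and write $G(k)$ for the class of $z_{k,0}$.
We use the following known results. None of them is needed for the main theorem itself.
\begin{itemize}
\item[(a)] The algebra $\cM$ of formal quasimodular forms is the polynomial ring in $G(2)$, $G(4)$, $G(6)$, and is isomorphic to $\widetilde{\cM}$ (\cite[\S5]{BIM}, in particular Theorem 5.4).
\item[(b)] The bimoulds $A$ over $R$ with $A(1)=1$ form a group under an explicit product $\diamond$, natural in $R$. By its defining formulas, $(1+\varepsilon a)\diamond B=B+\varepsilon L_aB$ when $\varepsilon^2=0$ (\cite[\S4]{BKa}).
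\item[(c)] The bracket $L_{a'}a-L_aa'$ is the uri bracket $\operatorname{uri}(a,a')$ (\cite[\S6]{BKa}), and $(\mB,\operatorname{uri})\cong\mathfrak{bm}_0$ as graded Lie algebras (\cite[Theorem B]{BKa}).
\end{itemize}

\begin{cor}\label{cor1}
The isomorphism \eqref{conj} holds. The algebra $\cG^f$ is a polynomial algebra over $\Q$, hence an integral domain, and
$$\sum_{k\geq0}\dim\cG^f_k\,T^k=\frac{1}{(1-T^2)(1-T^4)(1-T^6)}\prod_{k\geq1}\frac{1}{(1-T^k)^{\dim\mB_k}}.$$
\end{cor}
\begin{proof}
Insert (a) and (c) into part (ii) of the main theorem.
\end{proof}

\subsubsection{Reduction to Bachmann and Kawamura's result}
Part (i) of the main theorem contains the closure of $\mB$ under the uri bracket.
This was conjectured by K\"uhn and Schneps and proved in \cite[Theorem A]{BKa} by means of bimoulds with poles.
That result gives the swap invariance of the difference $L_{a'}a-L_aa'$ for $a,a'\in\mB$.
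We need, and prove, the swap invariance of $L_aB$ for every swap invariant $B$.

\subsubsection{Solutions with prescribed quasimodular part}
For $\lambda\in R^3$, let $S_\lambda(R)$ be the set of solutions sending $(G(2),G(4),G(6))$ to $\lambda$.

\begin{cor}\label{cor2}
The set $S_0(R)$ is a group under $\diamond$. Every $S_\lambda(R)$ is non-empty, and $(A,B)\mapsto A\diamond B$ is a simply transitive action of $S_0(R)$ on it.
In particular, there is a rational solution for every $\lambda\in\Q^3$.
\end{cor}
\begin{proof}
Let $a\in\prod_k(\mB_k\otimes R)$ and put $A_t=\exp(tL_a)1$, a bimould over $R[t]$.
By (b) we have $A_{t+\varepsilon}=(1+\varepsilon a)\diamond A_t$. Associativity gives $\frac{d}{dt}(A_t\diamond B)=L_a(A_t\diamond B)$, and hence $A_1\diamond B=\exp(L_a)B$.
By (a) and part (iii) of the main theorem, $a\mapsto A_1$ is a bijection onto $S_0(R)$. The remaining assertions are now those of part (iii).
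\end{proof}

\subsection{The case of vanishing quasimodular part}
Let $\Gamma$ be arbitrary, and let $\cM_+$ be the part of $\cM$ of positive weight.

\begin{cor}
The quotient $\overline{\cG}=\cG/\cM_+\cG$ is a graded Hopf algebra isomorphic to $\cU(\mB)^\vee$. The algebra $\cG$ is a comodule algebra over $\overline{\cG}$, with coinvariants $\cM$.
\end{cor}
\begin{proof}
Reduce the isomorphism in part (ii) modulo $\cM_+$, and transport the coproduct of $\cU(\mB)^\vee$.
\end{proof}

\section{Generating functions in a path algebra}\label{Gen}

\subsection{Bimoulds as elements of the algebra $\cP$}
Let $\cP$ be the $\Q$-algebra generated by orthogonal idempotents $e_\alpha,e'_\alpha$ $(\alpha\in\Gamma)$ with sum $1$ and by four elements $x,s,b,c$.
With $e=\sum e_\alpha$ and $e'=\sum e'_\alpha$, the remaining relations are
$$x=exe,\quad xe_\alpha=e_\alpha x,\qquad s=e'se',\quad se'_\alpha=e'_\alpha s,\qquad b=ebe',\quad c=e'ce.$$
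We regard $x^je_\alpha$ as the function of $\X=(X,\alpha')$ given by $X^j\delta_{\alpha,\alpha'}$. Likewise $s^je'_\alpha$ is a function of a bold variable $\s$.
A basis of $\cP$ consists of the words in which $b$ and $c$ alternate, with one such function in every gap and at both ends.
We therefore identify elements of $\cP$ with polynomial functions of alternating sequences of variables. For example,
$$\phi_0\,c\,\phi_1\,b\,\phi_2\quad\text{is the function}\quad\phi_0(\s_0)\phi_1(\X_1)\phi_2(\s_1).$$
The length of a word is its number of letters $b$ and $c$. We write $O(l)$ for any sum of terms of length at least $l$, also in tensor products.

An element of $\Q\times\Gamma$ acts on $\cP$ by translating all variables of type $\X$. It also acts by translating all variables of type $\s$.
These maps are algebra automorphisms. An element fixed by all of them is called invariant.

Put $\cW=e'\cP e'$, and write $1$ for its unit $e'$.
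We identify a polynomial bimould $A$ with the element of $\cW$ whose part of length $2r$ is the function
$$(\s_0,\X_1,\s_1,\ldots,\X_r,\s_r)\longmapsto A(w_1,\ldots,w_r),\qquad \Y_i=\s_i-\s_{i-1}.$$
The polynomial bimoulds are then the elements of $\cW$ fixed by the translations of type $\s$.
We also define $\widehat A\in e'\cP e$ by
$$\widehat A(\s_0,\X_1,\ldots,\s_r,\X_{r+1})=A^{\X_{r+1}}(w_1,\ldots,w_r).$$
The map $A\mapsto\widehat A$ is a bijection onto the invariant elements of $e'\cP e$. Its inverse sets the last variable equal to $0$.

Let $\rho$ be the anti-involution of $\cP$ with
$$\rho(x)=s,\qquad\rho(e_\alpha)=e'_\alpha,\qquad\rho(b)=b,\qquad\rho(c)=c.$$
It reverses the sequence of variables and exchanges their types. Comparing with the definition of the swap, we find
\begin{align}\label{rho}
\widehat{\swap A}=\rho(\widehat A).
\end{align}

Put $b_\alpha=e_\alpha b$, $c_\alpha=ce_\alpha$ and $y_k^\alpha=c_\alpha x^{k-1}b_\alpha$. Our basic generating function is
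$$f_\alpha=f_\alpha(n)=1+\sum_{k\geq1}y_k^\alpha n^{-k}=1+c_\alpha(n-x)^{-1}b_\alpha .$$
All series in the central variable $n$ are expanded in powers of $n^{-1}$, and $\Res$ denotes the coefficient of $n^{-1}$.
The algebra $\cW$ is the free product of the commutative algebra generated by $s$ and the $e'_\beta$ with the free algebra on the $y_k^\alpha$.
It is a Hopf algebra under
$$\Delta s=s\otimes1+1\otimes s,\qquad\Delta e'_\beta=\sum_{\gamma\in\Gamma}e'_\gamma\otimes e'_{\beta-\gamma},\qquad\Delta f_\alpha=f_\alpha\otimes f_\alpha .$$
Its antipode $S$ sends $s$, $e'_\beta$, $f_\alpha$ to $-s$, $e'_{-\beta}$, $f_\alpha^{-1}$.
Note that $\Delta$ does not lower the length. We put $\oD w=\Delta w-w\otimes1-1\otimes w$.

\begin{lem}\label{dual}
On polynomial bimoulds, $\Delta$ is the transpose of $*$, and its length-preserving part is the transpose of the shuffle of letters.
In particular, a polynomial bimould is alternil if and only if it is primitive.
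\end{lem}
\begin{proof}
For a function $\phi$ of $\s$, put $\Ad_\phi w=\sum S(\phi_{(1)})\,w\,\phi_{(2)}$. This multiplies $w$ by $\phi(\s_r-\s_0)$.
Let $y_{k,m}^{\alpha,\beta}=\Ad_\phi y_k^\alpha$ with $\phi=s^me'_\beta/m!$. The monomials in these elements form the basis dual to the words of $\mH$.
By cocommutativity, $\Delta\Ad_\phi=\sum(\Ad_{\phi_{(1)}}\otimes\Ad_{\phi_{(2)}})\Delta$. Hence
$$\oD y_{k,m}^{\alpha,\beta}=\sum y_{k',m'}^{\alpha,\beta'}\otimes y_{k'',m''}^{\alpha,\beta''},$$
where $k'+k''=k$, $k',k''\geq1$, $m'+m''=m$ and $\beta'+\beta''=\beta$.
The right-hand side is dual to $\circ$. Since $\Delta$ is multiplicative, its transpose satisfies the recursion defining $*$.
Dropping the terms which raise the length amounts to dropping $\circ$.
\end{proof}

\subsection{Residue formula for the operator $L_a$}
Let $a$ be an alternil polynomial bimould. Put $\sa_\alpha=a^{(n,\alpha)}\in\cW[n]$.
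The translation of type $\X$ by $(t,\gamma)$ sends $f_\alpha(n)$ to $f_{\alpha-\gamma}(n-t)$, so it commutes with $\Delta$.
Therefore $\sa_\alpha$ has primitive coefficients. The same is true of $f_\alpha^{-1}\sa_\alpha f_\alpha$, because $f_\alpha$ is group-like.

Let $\partial_a$ be the derivation of $\cP$ which kills $x$, $s$ and all $e_\alpha,e'_\alpha$, and satisfies
\begin{align}\label{partial}
\partial_ac_\alpha=\Res\,\sa_\alpha c_\alpha(n-x)^{-1},\qquad
\partial_ab_\alpha=-\Res\,(n-x)^{-1}b_\alpha f_\alpha^{-1}\sa_\alpha f_\alpha .
\end{align}
The first formula says that $\partial_ac=\widehat a$.

\begin{prop}\label{coder}
For every polynomial bimould $B$ we have
$$L_aB=\partial_aB+Ba,\qquad\widehat{L_aB}=\partial_a\widehat B.$$
Moreover, $\partial_a$ is a coderivation of $\cW$, and $D_a$ is a derivation of $(\mH,*)$.
\end{prop}
\begin{proof}
The translation of type $\X$ by $(t,\gamma)$ acts on the series in \eqref{partial} as the substitution $(n,\alpha)\mapsto(n-t,\alpha-\gamma)$. The translations of type $\s$ fix these series.
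Since $\Res$ is unchanged by a shift of $n$, the elements $\partial_ab$ and $\partial_ac$ are invariant. Thus $\partial_a$ commutes with all translations.

Let $-p_\alpha(n)$ be the polynomial part of $f_\alpha^{-1}\sa_\alpha f_\alpha$. Then $\partial_ab_\alpha=\Res\,(n-x)^{-1}b_\alpha p_\alpha$.
The invariance of $\partial_ab$ shows that $p_\alpha=p^{(n,\alpha)}$ for the bimould $p=p_0(0)$.
By \eqref{partial}, $\partial_af_\alpha$ consists of the terms of $\sa_\alpha f_\alpha+f_\alpha p_\alpha$ with negative powers of $n$.
But this series equals $f_\alpha(f_\alpha^{-1}\sa_\alpha f_\alpha+p_\alpha)$, which has no other terms. Hence
\begin{align}\label{df}
\partial_af_\alpha=\sa_\alpha f_\alpha+f_\alpha p_\alpha .
\end{align}
Write $\sa_0=\sum a_{[j]}n^j$ and $p_0=\sum p_{[j]}n^j$. The constant term of \eqref{df} for $\alpha=0$ reads
$$a+p+\sum_{j\geq1}a_{[j]}y_j^0+\sum_{j\geq1}y_j^0p_{[j]}=0.$$
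This is the recursion \eqref{tilde}, so $p=\tilde a$.
Applying $\partial_a$ to the letters $c$ of $B$ now gives the second line of \eqref{L}, and applying it to the letters $b$ gives the third line.
This proves $L_aB=\partial_aB+Ba$.
The element $\partial_a\widehat B$ is invariant, and it becomes $\partial_aB+Ba$ when the last variable is set to $0$. So it equals $\widehat{L_aB}$.

Since $\sa_\alpha$ and $p_\alpha$ are primitive, \eqref{df} shows that $\Delta\partial_a=(\partial_a\otimes1+1\otimes\partial_a)\Delta$ on the generators of $\cW$, and hence on $\cW$.
Right multiplication by the primitive element $a$ is also a coderivation. Thus $L_a$ is a coderivation, and $D_a$ is a derivation by Lemma \ref{dual}.
\end{proof}

\subsection{Antipode formula for the derivation $\partial_a$}
Put $\ox=x-\sum_\alpha b_\alpha c_\alpha$, which commutes with every $e_\alpha$.
We have $c_\alpha(n-x)^{-1}(n-\ox)=f_\alpha c_\alpha$ and $(n-\ox)(n-x)^{-1}b_\alpha=b_\alpha f_\alpha$. These give the standard resolvent identities
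\begin{align}\label{res}
\begin{gathered}
c_\alpha(n-x)^{-1}=f_\alpha c_\alpha(n-\ox)^{-1},\qquad(n-x)^{-1}b_\alpha=(n-\ox)^{-1}b_\alpha f_\alpha,\\
f_\alpha^{-1}=1-c_\alpha(n-\ox)^{-1}b_\alpha .
\end{gathered}
\end{align}
Define an anti-automorphism $\kappa$ of $\cP$ by
$$\kappa:\quad x\mapsto\ox,\quad e_\alpha\mapsto e_\alpha,\quad s\mapsto-s,\quad e'_\alpha\mapsto e'_{-\alpha},\quad b\mapsto c,\quad c\mapsto-b.$$
Then $\kappa(\ox)=x$, and $\kappa^2$ is conjugation by $e-e'$.
By \eqref{res}, $\kappa$ restricts to the antipode of $\cW$. In particular it acts as $-1$ on primitive elements.
The map $K(\partial)=\kappa\partial\kappa^{-1}$ is an involution on the derivations which kill all $e_\alpha,e'_\alpha$. For an inner derivation we have $K(\ad\theta)=-\ad\kappa(\theta)$.

\begin{prop}\label{anti}
For every alternil polynomial bimould $a$ we have
$$K(\partial_a)=\partial_a+\ad\chi,\qquad\text{where}\quad\chi=\sum_{\alpha\in\Gamma}\Res\,(n-\ox)^{-1}b_\alpha\sa_\alpha c_\alpha(n-x)^{-1}.$$
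In particular, $\partial_a\ox=[\ox,\chi]$.
\end{prop}
\begin{proof}
Write $\partial=\partial_a$ and $\partial^*=K(\partial_a)$. Since $\chi\in\bigoplus e_\alpha\cP e_\alpha$, both sides kill $s$ and all $e_\alpha,e'_\alpha$.
Using \eqref{partial}, \eqref{res} and the primitivity of $\sa_\alpha$ and $f_\alpha^{-1}\sa_\alpha f_\alpha$, we compute
\begin{align*}
\partial^*c_\alpha&=\kappa(\partial b_\alpha)=\Res\,f_\alpha^{-1}\sa_\alpha f_\alpha c_\alpha(n-\ox)^{-1}=\Res\,f_\alpha^{-1}\sa_\alpha c_\alpha(n-x)^{-1},\\
\partial^*b_\alpha&=-\kappa(\partial c_\alpha)=-\Res\,(n-\ox)^{-1}b_\alpha\sa_\alpha .
\end{align*}
By \eqref{res} we also have
\begin{gather*}
c_\alpha\chi=\Res\,(1-f_\alpha^{-1})\sa_\alpha c_\alpha(n-x)^{-1},\qquad
\chi b_\alpha=\Res\,(n-\ox)^{-1}b_\alpha\sa_\alpha(f_\alpha-1),\\
\partial b_\alpha=-\Res\,(n-\ox)^{-1}b_\alpha\sa_\alpha f_\alpha .
\end{gather*}
Hence $\partial^*c_\alpha=\partial c_\alpha-c_\alpha\chi$ and $\partial^*b_\alpha=\partial b_\alpha+\chi b_\alpha$. This is the assertion on $c$ and $b$.

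It remains to treat $x$. The identity $Zx-\ox Z=(n-\ox)Z-Z(n-x)$ gives
$$\chi x-\ox\chi=\sum_\alpha\big(b_\alpha\,\partial c_\alpha+(\partial^*b_\alpha)c_\alpha\big).$$
Subtracting $\sum b_\alpha c_\alpha\chi$, we obtain $[\chi,x]=\partial^*(\sum b_\alpha c_\alpha)=\partial^*x$, because $\partial^*\ox=\kappa(\partial x)=0$.
The last assertion follows from $\partial^*\ox=0$.
\end{proof}

\begin{cor}\label{bracket}
Let $a,a'$ be alternil polynomial bimoulds. Then $a''=L_aa'-L_{a'}a$ is alternil and $[L_a,L_{a'}]=L_{a''}$.
\end{cor}
\begin{proof}
By Proposition \ref{coder}, $a''=\partial_aa'-\partial_{a'}a+[a',a]$ is primitive. By the same proposition, the derivation $E=[\partial_a,\partial_{a'}]-\partial_{a''}$ kills $c$, so it kills all generators except possibly $b$.
Proposition \ref{anti} gives an element $\theta\in\bigoplus e_\alpha\cP e_\alpha$ with
$$-\sum_\alpha e_\alpha E(b)c_\alpha=E(\ox)=[\ox,\theta].$$
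After subtracting from $\theta$ a polynomial in $\ox$ and the $e_\alpha$, we may assume $\theta=O(2)$.
Suppose $E(b)\neq0$, and compare the non-zero terms of lowest length, as functions of $\X_0,\s_0,\ldots,\X_l$.
On the right we get a multiple of $X_0-X_l$. On the left we get a function independent of $X_l$. This is impossible, so $E=0$.
\end{proof}

\subsection{Relation between $L_a$ and the swap}

\begin{thm}\label{key}
Let $a$ be an alternil polynomial bimould. Then $L_a$ commutes with the swap if and only if $a\in\mB$.
\end{thm}

\begin{rmk}
The proof shows that $\rho(\partial_ab)=\partial_ab$ for $a\in\mB$. This is an identity of the type of Ecalle's senary relation \cite{E}.
Relations of that type are proved in \cite{EF} for the double shuffle Lie algebra and in \cite{K} for dimorphic bimoulds. In the classical setting the shuffle and harmonic antipodes are compared in \cite{Re}.
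A description of the linearized Lie algebras as stabilizers is given in \cite{BY}.
\end{rmk}

Call an invariant function $F(\X_0,\s_0,\ldots,\X_r,\s_r)$ alternal if, for fixed $\X_0$, it vanishes on all shuffles of two non-empty words in the letters $w_i=\binom{\X_i}{\s_i-\s_{i-1}}$, $1\leq i\leq r$.
We need the following form of Ecalle's parity lemma (see \cite{E,S}), and include its proof.

\begin{lem}\label{parity}
Let $r\geq2$, and let $F$ be invariant and alternal with $\rho(F)=-F$. If $F$ changes sign when all variables are negated, then $F=0$.
\end{lem}
\begin{proof}
Reversing the letters multiplies an alternal function by $(-1)^{r-1}$. Thus
$$F(\X_0,\s_0,\ldots,\X_r,\s_r)=(-1)^{r-1}F(\X_0,-\s_r,\X_r,-\s_{r-1},\ldots,\X_1,-\s_0).$$
Conjugating this identity by $\rho$ gives
$$F(\X_0,\s_0,\ldots,\X_r,\s_r)=(-1)^{r-1}F(-\X_r,\s_{r-1},-\X_{r-1},\ldots,\s_0,-\X_0,\s_r).$$
Apply the second identity to the right-hand side of the first, and then negate all variables. We obtain
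$$F(\X_0,\s_0,\ldots,\X_r,\s_r)=-F(\X_1,\s_1,\ldots,\X_r,\s_r,\X_0,\s_0).$$
Put $w_0=\binom{\X_0}{\s_0-\s_r}$ and write $F=F\langle w_0,\ldots,w_r\rangle$. We have shown that a cyclic shift of the letters changes the sign.

Let $T_i=F\langle w_1,\ldots,w_i,w_0,w_{i+1},\ldots,w_r\rangle$ for $1\leq i\leq r$.
Keeping $w_1$ in front and shuffling $w_0$ with $w_2\cdots w_r$ gives $T_1+T_2+\cdots+T_r=0$.
Keeping $w_2$ in front and shuffling $w_0$ with $w_3\cdots w_rw_1$ gives $T_1-T_2-\cdots-T_r=0$.
Hence $T_1=0$, that is, $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
If $L_a$ commutes with the swap, then $a=L_a1$ is swap invariant. So we may assume throughout that $a$ is swap invariant. Put
$$\partial=\partial_a,\qquad\partial'=\rho\partial\rho,\qquad E=\partial-\partial',\qquad d=E(b)=\partial b-\rho(\partial b).$$
By \eqref{rho}, $E(c)=0$. Thus $E$ kills all generators except possibly $b$. The element $d$ is invariant, $d=O(3)$, and $\rho(d)=-d$.

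By \eqref{rho} and Proposition \ref{coder}, $L_a$ commutes with the swap if and only if $E$ kills all invariant elements of $e'\cP e$.
Since $E(cbc)=cdc$, this happens if and only if $d=0$.
By the swap invariance of $a$, the part of $d$ of length $3$ is
$$-a\binom{\X_1-\X_0}{\s_1-\s_0}+a\binom{\X_0-\X_1}{\s_0-\s_1}.$$
It vanishes exactly when \eqref{even} holds. This proves the ``only if'' part.

Now let $a\in\mB$ and suppose $d\neq0$. Let $F$ be the part of $d$ of lowest length, say $2r+1$. Then $r\geq2$.
We show that $F$ satisfies the hypotheses of Lemma \ref{parity}.

\smallskip
\noindent{\bf Step 1.} We introduce a second antipode $\kappa'=\rho\kappa\rho$. It is given by
$$\kappa':\quad x\mapsto-x,\quad e_\alpha\mapsto e_{-\alpha},\quad s\mapsto s-y,\quad e'_\alpha\mapsto e'_\alpha,\quad b\mapsto c,\quad c\mapsto-b,$$
where $y=\sum_\beta e'_\beta cb\,e'_\beta=\sum_\alpha y_{1,0}^{\alpha,0}$ is primitive.
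We have $\kappa'(f_\alpha(n))=f_{-\alpha}(-n)$. So $\kappa'$ restricts to an involution of $\cW$ which commutes with $\Delta$.
Neither $\kappa$ nor $\kappa'$ lowers the length. Checking on generators, $\kappa\kappa'=\kappa'\kappa$ is the automorphism
\begin{align}\label{kk}
x\mapsto-\ox,\quad s\mapsto y-s,\quad e_\alpha\mapsto e_{-\alpha},\quad e'_\alpha\mapsto e'_{-\alpha},\quad b\mapsto-b,\quad c\mapsto-c.
\end{align}
Let $K'$ be conjugation by $\kappa'$, and put $\eta=\rho(\chi)\in\cW$. Then $\chi,\eta=O(2)$. Conjugating Proposition \ref{anti} by $\rho$ gives
\begin{align}\label{anti2}
K'(\partial')=\partial'-\ad\eta,\qquad\partial'y=[s-y,\eta].
\end{align}

\noindent{\bf Step 2.} We show that $F$ is alternal.
The element $\partial y$ is primitive, since $\partial$ is a coderivation, and $\partial y-\partial'y=E(y)=O(2r+2)$.
As $s-y$ is primitive, \eqref{anti2} gives
$$[\Delta(s-y),\oD\eta]=\oD(\partial'y)=O(2r+2).$$
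On each component of $\cW\otimes\cW$ of positive length, $\ad(\Delta s)$ is multiplication by minus the sum of all the variables $Y_i$ of both factors. So it is injective there, while $\ad(\Delta y)$ raises the length.
It follows that $\oD\eta=O(2r+2)$.

Evaluating the first identity of \eqref{anti2} at $c$ gives $\kappa'(\partial'b)=\widehat a-\eta c$.
Setting $\X_0=0$ in $\partial'b$ corresponds under $\kappa'$ to setting the last variable equal to $0$. Therefore
$$d\,|_{\X_0=0}=\tilde a-\kappa'(a-\eta)\quad\text{in }\cW.$$
Both $a$ and $\tilde a=p_0(0)$ are primitive. Hence $\oD(d\,|_{\X_0=0})=O(2r+2)$.
By Lemma \ref{dual}, the part of this relation of length $2r$ says that $F|_{\X_0=0}$ vanishes on shuffles.
By invariance the same holds for every $\X_0$.

\smallskip
\noindent{\bf Step 3.} We show that $F$ is odd.
The involutions $K$ and $K'$ commute. By Proposition \ref{anti} and \eqref{anti2},
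\begin{align}\label{four}
(1-K)(1-K')E=-(1-K')\ad\chi-(1-K)\ad\eta=\ad\theta,
\end{align}
where $\theta=-\chi-\kappa'(\chi)-\eta-\kappa(\eta)$ lies in $e\cP e\oplus e'\cP e'$ and is $O(2)$.
The derivation $E$ kills $x$ and $s$, and sends $\ox$ and $s-y$ to $O(2r+2)$.
So each of the four terms on the left of \eqref{four} sends $x+s$ to $O(2r+2)$. Thus $[\theta,x+s]=O(2r+2)$.
In positive length, the commutator with $x+s$ is multiplication by the difference of the last and the first polynomial variable, which is injective. Hence $\theta=O(2r+2)$.

Now evaluate \eqref{four} at $b$. Since $E(c)=0$, the derivations $K(E)$ and $K'(E)$ kill $b$. We are left with
$$d-\kappa\kappa'(d)=[\theta,b]=O(2r+3).$$
By \eqref{kk}, the part of $\kappa\kappa'(d)$ of length $2r+1$ is $-F(-\X_0,-\s_0,\ldots,-\X_r,-\s_r)$. So $F$ changes sign when all variables are negated.

\smallskip
Lemma \ref{parity} now gives $F=0$, a contradiction. Hence $d=0$.
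\end{proof}

\section{Proof of main theorem}\label{Proof}
Part (i) of the main theorem follows from Propositions \ref{action} and \ref{poly}. Part (ii) follows from Propositions \ref{poly} and \ref{iso}, and part (iii) is Proposition \ref{torsor}.

\subsection{The action of $\mB$ on $\cG$}
Let $\epsilon:\cG\to\Q$ be the projection to weight $0$.

\begin{prop}\label{action}
The space $\mB$ is a graded Lie algebra under $\{\ ,\ \}$, and $a\mapsto D_a$ is an action of $\mB$ on $\cG$ by derivations.
Each $D_a$ kills $\cM$, and $\epsilon(D_aw)=a(w)$ for all $w\in\mH$.
\end{prop}
\begin{proof}
Let $a,a'\in\mB$. The bimould $\{a,a'\}$ is alternil by Corollary \ref{bracket} and swap invariant by Theorem \ref{key}. It vanishes in depth one by \eqref{L}. So it lies in $\mB$.
Transposing Corollary \ref{bracket} gives $[D_a,D_{a'}]=D_{\{a,a'\}}$ on $\mH$.
Transposing $L_a1=a$ gives $\epsilon(D_aw)=a(w)$. In particular $a\mapsto D_a$ is injective, so the Jacobi identity holds.

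By Proposition \ref{coder} and Theorem \ref{key}, $D_a$ is a derivation of $(\mH,*)$ which commutes with $\sigma$, that is, a $\sigma$-equivariant derivation in the sense of \cite{BIM}.
It therefore preserves the ideal defining $\cG$.
Finally, \eqref{L} with $r=1$ shows that $D_az=a(z)\cdot1$ for every letter $z$. So $D_a$ kills the elements \eqref{eis}, and hence $\cM$.
\end{proof}

\subsection{Free generators of $\cG$ over $\cM$}
Let $\mm=\ker\epsilon$. A linear form on $\mm/(\mm^2+\cM_+)$ is the same as a bimould which vanishes on $1$, on products of non-empty words, on all $\sigma(w)-w$ and on the elements \eqref{eis}.
Thus $\mB$ is the graded dual of $\mm/(\mm^2+\cM_+)$.
Choose a homogeneous basis $(a_i)$ of $\mB$, and homogeneous elements $t_i\in\mm$ which lift the dual basis. Then $a_i$ and $t_i$ have the same weight $k_i$, and
\begin{align}\label{tri}
D_{a_i}t_j=\delta_{i,j}\qquad\text{whenever }k_i\geq k_j .
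\end{align}

\begin{prop}\label{poly}
The algebra $\cG$ is the polynomial algebra over $\cM$ in the $t_i$. The common kernel of the $D_a$ $(a\in\mB)$ is $\cM$.
\end{prop}
\noindent
Both assertions follow from the next lemma.

\begin{lem}\label{jac}
Let $P$ be a polynomial over $\cM$ in indeterminates $T_j$, and put $P_j=\partial P/\partial T_j$. If $D_a(P(t))=0$ for all $a\in\mB$, then $P_j(t)=0$ for all $j$.
\end{lem}
\begin{proof}
Otherwise, among the finitely many $i$ with $P_i(t)\neq0$, choose one with $k_i$ maximal. By \eqref{tri},
$$0=D_{a_i}(P(t))=\sum_jP_j(t)\,D_{a_i}t_j=P_i(t),$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
The $t_i$ span $\mm$ modulo $\mm^2+\cM_+$. By induction on the weight, they generate $\cG$ over $\cM$.
Suppose $P\neq0$ is a polynomial of minimal degree with $P(t)=0$. By Lemma \ref{jac} and minimality, all $P_j$ are zero.
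Then $P$ is an element of $\cM$, and $P=P(t)=0$. This contradiction proves that the $t_i$ are algebraically independent over $\cM$.

If $P(t)$ is killed by all $D_a$, then Lemma \ref{jac} and this independence give $P_j=0$ for all $j$. Hence $P(t)\in\cM$.
\end{proof}

\subsection{Relation between $\cG$ and $\cU(\mB)^\vee$}
Extend the action of $\mB$ to an action $u\mapsto D_u$ of $\cU(\mB)$.
Let $\pi:\cG\to\cM$ be the $\cM$-algebra homomorphism with $\pi(t_i)=0$ for all $i$.
We view $\cM\otimes\cU(\mB)^\vee$ as the space of linear maps $\cU(\mB)\to\cM$ which vanish in large weights.

\begin{prop}\label{iso}
The map
$$\Theta:\cG\longrightarrow\cM\otimes\cU(\mB)^\vee,\qquad\Theta(g)(u)=\pi(D_ug),$$
is an isomorphism of graded $\cM$-algebras, and $\Theta(D_ag)(u)=\Theta(g)(ua)$.
\end{prop}
\begin{proof}
The last formula and the compatibility with weights are immediate from the definition.
The Leibniz rule $D_u(gg')=\sum D_{u_{(1)}}(g)D_{u_{(2)}}(g')$ shows that $\Theta$ is multiplicative. It is $\cM$-linear because $\mB$ kills $\cM$.

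By the Poincar\'e--Birkhoff--Witt theorem, $\cU(\mB)^\vee$ is a polynomial algebra, and restriction to $\mB$ identifies its indecomposables with the graded dual of $\mB$.
Since $\Theta(t_j)(a_i)\equiv\delta_{i,j}$ modulo $\cM_+$, induction on the weight shows that $\Theta$ is surjective.
By Proposition \ref{poly}, both sides have the same finite dimension in each weight. So $\Theta$ is bijective.
\end{proof}

\subsection{The action on solutions}

\begin{prop}\label{torsor}
Part (iii) of the main theorem holds.
\end{prop}
\begin{proof}
Put $\mB_R=\prod_k(\mB_k\otimes R)$. For $a\in\mB_R$ the operator $L_a$ raises the weight, so $\exp(L_a)$ is defined on all bimoulds over $R$.
These operators form a group by Corollary \ref{bracket}, Proposition \ref{action} and the Baker--Campbell--Hausdorff formula.

Given $\varphi:\cM\to R$, the map $B_\varphi=\varphi\circ\pi$ is a solution extending $\varphi$.
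By Proposition \ref{iso}, the solutions extending $\varphi$ correspond bijectively to the algebra homomorphisms $\cU(\mB)^\vee\to R$.
These are the group-like elements of the completion of $\cU(\mB)\otimes R$, and each of them is $\exp(a)$ for a unique $a\in\mB_R$.
By the definition of $\Theta$, the solution corresponding to $\exp(a)$ is
$$B_\varphi\circ\exp(D_a)=\exp(L_a)B_\varphi .$$
Hence the solutions extending $\varphi$ form the orbit of $B_\varphi$, and the stabilizer of $B_\varphi$ is trivial.
\end{proof}

\end{document}
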